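\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}

\title{An optimal work theorem for the entropy production\\
of stopped chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Existing work theorems for stopped, nonstationary chemical reaction
networks constrain a modified entropy production defined through an
auxiliary backward process. We determine how far stopping can move the
physical entropy production $\sigma$. For any driving protocol, any
initial distribution, and any random time $\tau\le T$, the average
$J=\E[e^{-\sigma(\tau)}]$ satisfies $J-1-\ln J\le\E[\sigma(T)]$. Every
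value allowed by this inequality is approached by stopping times in
single-molecule networks. This gives an optimal second law at stopping
times and an infimum law that holds away from steady state. We also
extend the generalized work theorem of Li and Chou to backward
processes with sources, unbounded propensities, and unbounded stopping
times, and obtain an exact formula for $J$. For constant propensities,
$J$ is at most $2e$ times the number of states, whatever the chemical
driving. For first passage out of $m$ states, the optimal bound is
$2m+1$.
\end{abstract}

\section{Introduction}
The integral fluctuation theorem,
\begin{equation}
\E\big[e^{-\sigma(T)}\big]=1,\qquad \sigma=\beta(W-\Delta F),
\label{eq:ift}
\end{equation}
extends Jarzynski's equality \cite{Jarzynski} to the total entropy
production \cite{Seifert}, including that of chemical reaction networks
(CRNs) \cite{Schmiedl}. It refers to a time $T$ fixed in advance.
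Recognition and proofreading processes instead end at a time $\tau$
chosen by the trajectory.

In a steady state, $e^{-\sigma(t)}$ is a martingale. Eq.~\eqref{eq:ift}
then survives bounded stopping, and the infimum law
$\E[\inf_t\sigma(t)]\ge-1$ holds \cite{Neri2017,Neri2019}. Away from
steady state the martingale property is lost, and a ``gambling''
strategy can make $\E[\sigma(\tau)]$ negative \cite{Manzano2021}. The
established remedy is to add a correction that restores the martingale
\cite{Neri2020,Manzano2021,YangGe,Manzano2024}. For CRNs, Li and Chou
\cite{LiChou} proved that
\begin{equation}
\E\big[e^{-\theta(\tau)}\,\big|\,\n(0)\big]=1,\qquad
\theta(t)=\ln\frac{\psi(\n(0),0)}{\psi(\n(t),t)}+\beta Q(t),
\label{eq:lichou}
\end{equation}
where $Q$ is the heat and $\psi$ solves the time-reversed master
equation. Their hypotheses are that $\tau$ and the propensities are
bounded and that $\psi$ is bounded away from zero.

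These identities constrain $\sigma(\tau)$ only through a correction
whose average depends on the stopping rule and on $\psi$. Manzano et
al.\ \cite{Manzano2021} ask how much an arbitrary strategy can gain. To
our knowledge, no optimal bound independent of the strategy has been
given. For extrema, the nonstationary infimum law of Yang and Ge
\cite{YangGe} again concerns the corrected quantity. The recent bounds
of Limkumnerd \cite{Limkumnerd} limit the mean dissipation from above
in terms of the extrema, which is the opposite of the direction needed
here.

In this paper we treat $J(\tau)=\E[e^{-\sigma(\tau)}]$ directly. Our
main result is
\begin{equation}
J(\tau)-1-\ln J(\tau)\le\E[\sigma(T)]\qquad\text{for every }\tau\le T,
\label{eq:main}
\end{equation}
together with a proof that no stronger restriction on $J$ follows from
the mean dissipation. We also generalize Eq.~\eqref{eq:lichou} so that
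it covers $\sigma$ itself and unbounded stopping times. From this we
derive bounds that do not deteriorate as the chemical driving grows.

The proof of Eq.~\eqref{eq:main} combines two known ideas. Chetrite and
Gupta \cite{Chetrite} showed that entropy production has a martingale
structure in reversed time. Harremo\"es \cite{Harremoes} bounded the
extrema of a positive martingale by a relative entropy, using the
function $a-1-\ln a$. We show that the combination controls forward
stopping of $\sigma$, and that reaction networks stopped without
foresight saturate it. All the required derivations are included.

\section{System Setup}

\subsection{Reaction Propensities}
The copy numbers $\n(t)$ take values in a finite or countable set $\X$,
whose elements we denote by $x,y,z$. There are finitely many channels
$i$, each paired with a reverse channel $-i$. Channel $i$ changes the
state by $\Delta_i=-\Delta_{-i}$, and $N_i(t)$ counts its firings. The
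propensities $\lambda_i(x,t)$ are piecewise continuous in $t$, so
energies, barriers, and chemostats may follow any prescribed protocol.

We make two standing assumptions. First, $\lambda_i(x,t)>0$ if and only
if $\lambda_{-i}(x+\Delta_i,t)>0$. Second, the expected number of
firings in each bounded time interval is finite, which is automatic for
finite $\X$. The propensities need not be bounded in $x$, and the
initial distribution may vanish on some states.

The distribution $p_t=p(\cdot,t)$, viewed as a row vector, solves the
master equation $\partial_tp_t=p_t\mathcal{A}_t$, where
\begin{equation}
(\mathcal{A}_tg)(x)=\sum_i\lambda_i(x,t)\big[g(x+\Delta_i)-g(x)\big].
\end{equation}
We write $\PP_x$ and $\E_x$ for the process started from $x$.

\subsection{Heat, Work, and Entropy Production}
The heat and the entropy production are the right-continuous processes
\begin{equation}
\beta Q(t)=\sum_i\int_0^t
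\ln\frac{\lambda_i(\n(s^-),s)}{\lambda_{-i}(\n(s),s)}\,\dd N_i(s),
\qquad
\sigma(t)=\ln\frac{p(\n(0),0)}{p(\n(t),t)}+\beta Q(t).
\label{eq:heat}
\end{equation}
For mass-action kinetics, $Q=W-\Delta\tilde E$. Here $W$ is the work of
the chemostats and the protocol, and
$\tilde E=\sum_jE_jn_j+\beta^{-1}\sum_j\ln n_j!$ is the
multiplicity-corrected energy used in \cite{LiChou}. Thus
$\sigma=\beta(W-\Delta F)$ with $F=\tilde E+\beta^{-1}\ln p$, and
Eq.~\eqref{eq:heat} covers single-molecule and multi-molecule networks
at once. We set
\begin{equation}
J(\tau)=\E\big[e^{-\sigma(\tau)};\,\tau<\infty\big],
\qquad \bar\sigma=\E[\sigma(T)].
\end{equation}

\subsection{The Backward Process}
Let $\B_{z,u}$ denote probability and expectation for the following
process. It starts in state $z$ at time $u$, its clock runs down to
zero, and channel $i$ fires at rate $\lambda_i(\cdot,s)$ when the clock
reads $s$. We read its trajectory in increasing time, replacing each
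label $i$ by $-i$. Whenever an event specifies the state of a process
at some time, it includes the requirement that the process reaches that
time without exploding.

A trajectory on $[t,u]$ has the same survival factor
$\exp[-\int_t^u\sum_i\lambda_i\,\dd s]$ in both directions. The product
of its backward jump rates is $e^{-\beta(Q(u)-Q(t))}$ times the product
of its forward jump rates. Hence, for every nonnegative functional
$\Phi$ of the trajectory on $[t,u]$, we have the standard reversal
identity
\begin{equation}
\E\big[e^{-\beta(Q(u)-Q(t))}\Phi;\ \n(u)=z\,\big|\,\n(t)=y\big]
=\B_{z,u}\big[\Phi;\ \n(t)=y\big].
\label{eq:reversal}
\end{equation}
In particular,
\begin{equation}
J(T)=\sum_zp(z,T)\,\B_{z,T}\big[p_0(\n(0))>0\big]\le1,
\label{eq:fixed}
\end{equation}
so $\bar\sigma$ is well defined in $[0,\infty]$. Equality holds in
Eq.~\eqref{eq:fixed} if $p_0$ is positive everywhere and the backward
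process does not explode.

\section{Results}

\subsection{Generalized work theorem for backward processes with sources}
In Eq.~\eqref{eq:lichou}, all backward trajectories are launched at one
terminal time. We instead launch them according to a finite signed
measure $\nu$ on $\X\times[0,\infty)$, called the source, and define
\begin{equation}
\psi(y,t)=\int_{u\ge t}\nu(\dd z,\dd u)\,B_{u,t}(z,y),
\qquad B_{u,t}(z,y)=\B_{z,u}[\n(t)=y].
\label{eq:psi}
\end{equation}
Let $\tau$ be any stopping time. Eq.~\eqref{eq:reversal} with $\Phi=1$
and the strong Markov property give
\[
\E_x\big[e^{-\beta Q(\tau)}B_{u,\tau}(z,\n(\tau));\ \tau\le u\big]
=\E_x\big[e^{-\beta Q(u)};\ \tau\le u,\ \n(u)=z\big].
\]
The event $\{\tau\le u\}$ depends only on the trajectory on $[0,u]$, so
Eq.~\eqref{eq:reversal} applies to the right side. Integrating against
$\nu$ gives the following result.

\paragraph{Work theorem with sources.}
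\emph{For every source $\nu$, every state $x$, and every stopping time
$\tau$, bounded or not,}
\begin{equation}
\E_x\big[\psi(\n(\tau),\tau)\,e^{-\beta Q(\tau)};\ \tau<\infty\big]
=\int\nu(\dd z,\dd u)\,\B_{z,u}\big[\n(0)=x,\ \tau\le u\big].
\label{eq:sources}
\end{equation}

If $\nu\ge0$ is concentrated at time $T$ and $\tau\le T$, the right
side is $\psi(x,0)$. Dividing by it recovers Eq.~\eqref{eq:lichou} for
every $x$ with $\psi(x,0)>0$. Neither bounded propensities nor a
uniform lower bound on $\psi$ is needed.

The benefit of allowing sources is that $p$ itself has the form
\eqref{eq:psi}. Kolmogorov's equation for the backward process is
$\partial_uB_{u,t}=\mathcal{A}_uB_{u,t}$, so
\[
\partial_u(p_uB_{u,t})=2p_u\mathcal{A}_uB_{u,t}
=2(\partial_up_u)B_{u,t}.
\]
The sums may be interchanged and integrated because $0\le B_{u,t}\le1$
and the expected number of firings is finite. Integration over $[t,T]$
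shows that $p$ is generated on $[0,T]$ by the source
\[
\nu(z,\dd u)=p(z,T)\,\delta_T(\dd u)
-2\,\partial_up(z,u)\,\mathbf{1}_{u<T}\,\dd u.
\]
We insert this source in Eq.~\eqref{eq:sources}, sum over the states
$x$ with $p_0(x)>0$, and use Eq.~\eqref{eq:fixed}.

\paragraph{Exact formula for the physical entropy production.}
\emph{For every stopping time $\tau\le T$,}
\begin{equation}
J(\tau)=J(T)-2\int_0^T\sum_z\partial_up(z,u)\,
\B_{z,u}\big[\tau\le u,\ p_0(\n(0))>0\big]\,\dd u.
\label{eq:exact}
\end{equation}
\emph{Consequently,}
\begin{equation}
|J(\tau)-J(T)|\le L,\qquad
L=\int_0^T\sum_z|\partial_up(z,u)|\,\dd u.
\label{eq:length}
\end{equation}

The second statement holds because the probabilities in
Eq.~\eqref{eq:exact} lie in $[0,1]$, while the positive and negative
parts of $\partial_up_u$ have equal mass. Stopping can therefore change
Eq.~\eqref{eq:ift} by at most the distance traveled by the
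distribution. In a steady state $L=0$, and the stationary result of
\cite{Neri2019} for bounded times is recovered.

\subsection{Optimal work theorem at a given mean dissipation}
\label{sec:optimal}
We now derive Eq.~\eqref{eq:main}, assuming as we may that
$\bar\sigma<\infty$. Define
\begin{equation}
\gamma(a)=a-1-\ln a,\qquad
\sigma_{\min}=\inf_{t\le T}\sigma(t),\qquad
\sigma_{\max}=\sup_{t\le T}\sigma(t).
\end{equation}
The function $\gamma$ is convex and has its minimum $\gamma(1)=0$.

Let $\B=\sum_zp(z,T)\B_{z,T}$. By Eq.~\eqref{eq:reversal}, the forward
law of the trajectory on $[t,T]$ has density
\begin{equation}
M_t=\frac{p(\n(t),t)}{p(\n(T),T)}\,e^{\beta(Q(T)-Q(t))}
\end{equation}
with respect to $\B$. We put $M_t=0$ if the backward process explodes
before reaching $t$. Then $M_T=1$, and on forward trajectories
$M_t=e^{\sigma(T)-\sigma(t)}$.

Choose a grid $0=t_0<\dots<t_r=T$, and set $M^+=\max_kM_{t_k}\ge1$ and
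$M^-=\min_kM_{t_k}\le1$. Split the event $\{M^+>a\}$ according to the
\emph{last} grid time $t_k$ at which $M_{t_k}>a$. The $k$th piece $C_k$
depends only on the trajectory on $[t_k,T]$, so
$\PP(C_k)=\B[M_{t_k};C_k]\ge a\,\B(C_k)$. Summing over $k$, and
treating $\{M^-<a\}$ in the same way, gives Doob's inequalities
\[
\B(M^+>a)\le\frac{\PP(M^+>a)}{a},\qquad
\B(M^-<a)\ge\frac{\PP(M^-<a)}{a}.
\]
Integrating the first over $a\in(1,\infty)$ and the second over
$a\in(0,1)$ yields, in both cases,
\begin{equation}
\B[M^\pm]-1\le\E[\ln M^\pm].
\label{eq:doob}
\end{equation}

On forward trajectories, $M^\pm=M_0e^{-s_\pm}$, where
$s_+=\min_k\sigma(t_k)\le0$ and $s_-=\max_k\sigma(t_k)\ge0$. The
variable $s_+$ is integrable because Eq.~\eqref{eq:fixed} gives
$\E[e^{-s_+}]\le r+1$. The variable $s_-$ is integrable because
Eq.~\eqref{eq:doob} gives $\E[\ln M^-]\ge-1$. Since $M_0$ is the
density of the whole forward trajectory,
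\[
\E[e^{-s_\pm}]=\E[M^\pm/M_0]\le\B[M^\pm]\le1+\bar\sigma-\E[s_\pm].
\]
This says $\E[\gamma(e^{-s_\pm})]\le\bar\sigma$. Along nested grids
with dense union, $s_+\downarrow\sigma_{\min}$ and
$s_-\uparrow\sigma_{\max}$ by right continuity. In both cases
$\gamma(e^{-s_\pm})$ increases, so monotone convergence gives
\begin{equation}
\E\big[\gamma(e^{-\sigma_{\min}})\big]\le\bar\sigma,\qquad
\E\big[\gamma(e^{-\sigma_{\max}})\big]\le\bar\sigma.
\label{eq:extrema}
\end{equation}

By Jensen's inequality, both $\E[e^{-\sigma_{\min}}]$ and
$\E[e^{-\sigma_{\max}}]$ lie in the interval
$\{a:\gamma(a)\le\bar\sigma\}$. For any $\tau\le T$, the number
$J(\tau)$ lies between them. The right endpoint of this interval is
$e^{\Gamma(\bar\sigma)}$, where $\Gamma(d)\ge0$ is defined by
\begin{equation}
e^{\Gamma(d)}-1-\Gamma(d)=d.
\label{eq:Gamma}
\end{equation}
Applying Jensen's inequality to $e^{-\sigma_{\min}}$, and Markov's
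inequality to Eq.~\eqref{eq:extrema}, completes the proof of the
following statement.

\paragraph{Optimal work theorem.}
\emph{For every protocol, every initial distribution, and every random
time $\tau\in[0,T]$, whether or not it is a stopping time,}
\begin{align}
J(\tau)-1-\ln J(\tau)&\le\bar\sigma, \label{eq:opt1}\\
\E[\sigma(\tau)]\ \ge\ \E[\sigma_{\min}]&\ge-\Gamma(\bar\sigma),
\label{eq:opt2}\\
\PP(\sigma_{\min}\le-s)&\le\frac{\bar\sigma}{e^s-1-s},\qquad s>0.
\label{eq:opt3}
\end{align}
\emph{Conversely, for every $a>0$ there is a sequence of
single-molecule networks with constant propensities, and of bounded
stopping times, along which $J(\tau)\to a$,
$\E[\sigma(\tau)]\to-\ln a$, and $\bar\sigma\to\gamma(a)$ from below.}

The converse is proved in Section~\ref{sec:nested}. It shows that the
supremum of the mean gain $\E[\Delta F(\tau)-W(\tau)]$, over all
networks and strategies with $\bar\sigma\le d$, is exactly
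$\beta^{-1}\Gamma(d)$. Eq.~\eqref{eq:Gamma} gives
$\Gamma(d)\sim\sqrt{2d}$ as $d\to0$ and $\Gamma(d)=\ln d+o(1)$ as
$d\to\infty$.

\paragraph{Removing the housekeeping dissipation.}
For stopping times, the fuel spent maintaining a steady state can be
omitted from the second law. Suppose that the propensities frozen at
each time $t$ have a positive stationary distribution $\pi_t$, and
define
\[
\lambda_i^\dagger(x,t)
=\frac{\pi_t(x+\Delta_i)}{\pi_t(x)}\,\lambda_{-i}(x+\Delta_i,t),
\qquad
\sigma_{\rm a}(t)=\sum_i\int_0^t
\ln\frac{\lambda_i(\n(s^-),s)}{\lambda_i^\dagger(\n(s^-),s)}\,\dd N_i(s).
\]
Then $\sigma_{\rm a}$ and $\sigma_{\rm na}=\sigma-\sigma_{\rm a}$ are
the adiabatic and nonadiabatic entropy productions \cite{Esposito}.

Stationarity gives $\sum_i\lambda_i^\dagger=\sum_i\lambda_i$. Hence
$e^{-\sigma_{\rm a}}$ is the likelihood ratio of the $\lambda^\dagger$
dynamics to the original one, and it is a positive supermartingale
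\cite{Housekeeping}. It follows that $\E[\sigma_{\rm a}(\tau)]\ge0$ at
finite stopping times and that
$\PP(\inf_t\sigma_{\rm a}<-s)\le e^{-s}$.

If the backward process is run with $\lambda^\dagger$,
Eq.~\eqref{eq:reversal} holds with $\beta Q-\sigma_{\rm a}$ in place of
$\beta Q$. The derivation of Eq.~\eqref{eq:opt2} therefore applies to
$\sigma_{\rm na}$. Adding the two contributions gives, for every
stopping time $\tau\le T$,
\begin{equation}
\E[\sigma(\tau)]\ge-\Gamma(\bar\sigma_{\rm na}),\qquad
\E[\sigma_{\min}]\ge-1-\Gamma(\bar\sigma_{\rm na}),
\label{eq:na}
\end{equation}
where $\bar\sigma_{\rm na}=\E[\sigma_{\rm na}(T)]\le\bar\sigma$. In a
steady state $\bar\sigma_{\rm na}=0$, and these reduce to the second
law and the infimum law of \cite{Neri2017,Neri2019}.

For constant propensities,
$\bar\sigma_{\rm na}=D(p_0\|\pi)-D(p_T\|\pi)$ whenever the relative
entropy $D(p_0\|\pi)$ is finite. The bound on
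$\E[\inf_{t\le T}\sigma_{\rm na}]$ is then uniform in $T$, and letting
$T\to\infty$ gives
\begin{equation}
\E[\sigma(\tau)]\ge-\Gamma\big(D(p_0\|\pi)\big)
\quad\text{for every almost surely finite stopping time.}
\label{eq:relax}
\end{equation}

\subsection{Bounds from the size of the network}
In a fueled network, $\bar\sigma$ grows with $T$, so
Eq.~\eqref{eq:opt1} does not control $J$ at unbounded times. The work
theorem with sources does. For $g\ge0$, let
\begin{equation}
\J_\tau[g]=\sum_{x\in\X}
\E_x\big[g(\n(\tau),\tau)\,e^{-\beta Q(\tau)};\ \tau<\infty\big].
\end{equation}
This functional is linear and increasing in $g$. Also
$J(\tau)\le\J_\tau[p]$, with equality if $p_0$ is positive everywhere.
Summing Eq.~\eqref{eq:sources} over $x$ shows that
\begin{equation}
\J_\tau[g]\le\text{total mass of }\nu
\qquad\text{whenever }\nu\ge0\text{ and }g\le\psi.
\label{eq:cover}
\end{equation}
It is therefore enough to dominate $p$ by a backward process with a
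small source. We do this in Appendix~\ref{app:size} and treat
first-passage times in Appendix~\ref{app:fpt}.

\paragraph{Work theorem for constant propensities.}
\emph{Let the propensities be constant, and let the process be
irreducible and positive recurrent with stationary distribution $\pi$.
For every stopping time,}
\begin{equation}
J(\tau)\le2e\,R,\qquad
R=\sum_xp_0(x)\sum_y\min\Big\{1,\frac{\pi(y)}{\pi(x)}\Big\}\le|\X|.
\label{eq:size}
\end{equation}
\emph{If $\tau$ is the first exit time from a set $A\ne\X$ of $m$
states, then}
\begin{equation}
J(\tau)\le2m+1-2p_0(A)\le2m+1,
\label{eq:fpt}
\end{equation}
\emph{and the constant $2m+1$ is optimal for every $m$.}

The number $R$ can be finite even when copy numbers are unbounded, for
example whenever $p_0$ has finite support. Jensen's inequality gives
$\E[\sigma(\tau)]\ge-\ln(2eR)$ at finite stopping times. Stopping at
the first grid time at which $\sigma<-s$, and refining the grid, gives
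\begin{equation}
\PP\Big(\inf_{t\ge0}\sigma(t)<-s\Big)\le2eR\,e^{-s}.
\end{equation}

\section{Analytical examples}

\subsection{Nested isomerization saturates the dissipation bound}
\label{sec:nested}
The following network realizes the averages over nested intervals that
are extremal in classical maximal inequalities \cite{Blackwell}. Fix
$a>0$ and consider one molecule with isomers $1,\dots,K$. Set
\[
p_0(k)=\frac1K,\qquad \Pi_k=(k/K)^a,\qquad \pi(k)=\Pi_k-\Pi_{k-1}.
\]
For each $k$, an independent Poisson clock rings at rate
$\varepsilon^{2k}$. When it rings, a molecule in $\{1,\dots,k\}$ is
redrawn from $\pi$ conditioned on that set. The rate of the reaction
$x\to y$ is thus $\pi(y)\sum_{k\ge\max(x,y)}\varepsilon^{2k}/\Pi_k$.

These rates obey detailed balance with $\beta E_k=-\ln\pi(k)$. With
$f_t=p_t/\pi$, we have $e^{-\sigma(t)}=f_t(\n(t))/f_0(\n(0))$. Each
value of $f_t$ is an average of values of $f_0$, so $\sigma$ is bounded
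uniformly in $t$ and $\varepsilon$.

If the initial isomer is $k$, we stop at $t_k=\varepsilon^{-2k-1}$.
This is a stopping time bounded by $T=t_K$. As $\varepsilon\to0$, with
probability tending to one, clock $k$ has rung by $t_k$ and no higher
clock has. On that event the mass $k/K$ in $\{1,\dots,k\}$ is
distributed in proportion to $\pi$, so $f_{t_k}\to k/(K\Pi_k)$ on this
set. Given $\n(0)=k$, it follows that
\begin{equation}
e^{-\sigma(\tau)}\longrightarrow
b_k=\frac{k\,\pi(k)}{\Pi_k}=k\big[1-(1-1/k)^a\big]
\end{equation}
in probability. Hence $J(\tau)\to K^{-1}\sum_kb_k$ and
$\E[\sigma(\tau)]\to-K^{-1}\sum_k\ln b_k$. Since $b_k\to a$ as
$k\to\infty$, these limits tend to $a$ and $-\ln a$ as $K\to\infty$.

The number $K\pi(k)$ is the average of $au^{a-1}$ over
$[(k-1)/K,k/K]$. Jensen's inequality therefore gives
\[
\bar\sigma\le D(p_0\|\pi)=-\frac1K\sum_k\ln\big(K\pi(k)\big)
\le-\int_0^1\ln(au^{a-1})\,\dd u=\gamma(a).
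\]
Together with Eq.~\eqref{eq:opt1}, this forces
$\bar\sigma\to\gamma(a)$ and proves the converse stated in
Section~\ref{sec:optimal}.

The same example settles three related points. First,
$\sigma_{\rm na}=\sigma$ here, so Eq.~\eqref{eq:relax} and the first
bound in Eq.~\eqref{eq:na} are optimal. Second, placing a fraction
$1-w$ of the initial probability on an inert isomer multiplies
$\bar\sigma$ and $\PP(\sigma_{\min}\le-s)$ by $w$. Taking
$a\downarrow e^s$ then shows that Eq.~\eqref{eq:opt3} is optimal
whenever its right side is below one. Third, at fixed $K$ the limit
$a\to\infty$ gives $b_k\to k$, so $-\E[\sigma(\tau)]$ approaches
$K^{-1}\ln K!\ge\ln K-1$. The upper bound $\ln(2e|\X|)$ on this gain
is thus optimal up to an additive constant.

\subsection{A hub with traps saturates the first-passage bound}
Connect a hub $0$ to traps $A=\{1,\dots,m\}$, with rate
$\varepsilon^{k-1}$ for $0\to k$ and rate $\varepsilon^{2k}$ for
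$k\to0$. Let $\tau$ be the first time at the hub, and take
$p_0=(1-\eta)\delta_0+\eta\pi$ with $0<\eta<1$. Eq.~\eqref{eq:doubling}
of Appendix~\ref{app:fpt} gives
\[
J(\tau)\ge(1-\eta)\big(1+\E_0[G]\big),
\]
where $G$ counts the trap visits of the unstopped process that last
longer than all the time preceding them.

Fix $j$ and $k$, start at the hub, and consider the history before the
$j$th visit to trap $k$. In probability, the time spent at the hub is
$O(\varepsilon^{1-k})$, and the time spent in a trap $l<k$ is
$O(\varepsilon^{-k-l})$. With probability tending to one, no trap $l>k$
has been visited. All these contributions are negligible compared with
$\varepsilon^{-2k}$, the mean duration of a visit to $k$.

In the limit, the $j$th visit is therefore counted exactly when one
exponential variable exceeds the sum of $j-1$ independent copies. This
has probability $2^{1-j}$. Fatou's lemma gives
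$\liminf_{\varepsilon\to0}\E_0[G]\ge2m$, so $J(\tau)\to2m+1$ as
$\varepsilon,\eta\to0$.

For $m=1$, the distribution moves monotonically and $L\le2$. Meanwhile
$J(T)=1$, and $J(\tau\wedge T)$ can be made arbitrarily close to $3$.
The coefficient of $L$ in Eq.~\eqref{eq:length} is therefore optimal.

\subsection{Driving removes the size bound}
Constant propensities are essential in Eq.~\eqref{eq:size}. Take two
states, $0$ and $1$, with $p_0$ positive. During $[k-1,k]$, use
constant rates that bring the molecule from either state to
$z_k=k\bmod2$ with probability at least $1-\varepsilon$. Stop at the
first integer $k\ge1$ with $\n(k)=z_k$. By Eq.~\eqref{eq:reversal}, the
event $\{\tau=k\}$ contributes
\[
p(z_k,k)\,\B_{z_k,k}\big[\n(l)=z_{l+1}\text{ for }l=1,\dots,k-1\big]
\ge(1-\varepsilon)^k
\]
to $J(\tau)$. Thus $J(\tau)\ge(1-\varepsilon)/\varepsilon$, which is
unbounded as $\varepsilon\to0$.

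\subsection{Kinetic proofreading}
The two-step proofreading network of \cite{LiChou} has nine enzyme
states and is stopped on reaching one of three fully phosphorylated
states. Eq.~\eqref{eq:fpt} with $m=6$ gives
\[
\E[e^{-\sigma(\tau)}]\le13,\qquad \E[\sigma(\tau)]\ge-\ln13.
\]
These bounds hold for all rate constants, ATP chemical potentials, and
initial distributions, with no cutoff on $\tau$. For $n_{\rm E}$
independent, identically prepared enzymes, $D(p_0\|\pi)$ is
proportional to $n_{\rm E}$. By Eq.~\eqref{eq:relax}, no rule that
stops them all at a common time gains more than $\ln n_{\rm E}+O(1)$.

Li and Chou found numerically that Eq.~\eqref{eq:ift} fails when the
enzyme starts in a single state $x_0$, and suggested a connection with
strict local martingales. Eq.~\eqref{eq:fixed} and the
Chapman--Kolmogorov equation give the exact value
\[
\E[e^{-\sigma(T)}]=p(x_0,2T).
\]
The missing weight belongs to backward trajectories that do not return
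to $x_0$. This is the known effect of absolute irreversibility
\cite{Murashita,Manzano2024}.

\section{Discussion}
The generalized work theorem \eqref{eq:lichou} is the case of
Eq.~\eqref{eq:sources} in which the source sits at one terminal time.
Distributed sources give access to the physical entropy production and
to unbounded stopping times. For the physical entropy production, the
value $1$ in Eq.~\eqref{eq:ift} must be replaced by an interval, and
Eq.~\eqref{eq:opt1} identifies that interval exactly at each level of
mean dissipation. Read in the other direction, it turns a measured
violation at a stopping time into a lower bound on the dissipation of
the unstopped process.

Our bounds are optimal over classes of networks. For a specified
network and stopping rule, the corrected identities of
\cite{Manzano2021,YangGe,LiChou} can be more informative. As in those
works, $\sigma$ is defined with the distribution of the unstopped
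ensemble, and the cost of observing the trajectory is not included. A
negative value of $\E[\sigma(\tau)]$ therefore does not describe a
cyclic engine.

We have not determined the best constant in Eq.~\eqref{eq:size}. Over
all stopping times and all constant propensities on a finite set $\X$,
our results place the supremum of $J$ between $2|\X|-1$ and $2e|\X|$.
The extremal networks also need widely separated time scales. Limits on
the ratios of rate constants should lead to stronger bounds for
particular biochemical circuits.

\appendix

\section{On arbitrary stopping times for constant propensities}
\label{app:size}
We prove Eq.~\eqref{eq:size}. Let $P_t$ be the transition matrix, so
that $B_{u,t}=P_{u-t}$. For $A\subseteq\X$, let $P_t^A\le P_t$ be the
transition matrix of the process killed on leaving $A$, and put
$\mu_t^A=\sum_{z\in A}\pi(z)P_t^A(z,\cdot)$.

We first show that, for every delay $s\ge0$,
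\begin{equation}
\J_\tau[g]\le2\pi(A)\qquad\text{for }
g(y,t)=\mu_{t-s}^A(y)\,\mathbf{1}_{t\ge s}.
\label{eq:block}
\end{equation}
If $A=\X$, then $g\le\pi$. The source $\pi\,\delta_T$ generates
$\psi=\pi$ on $[0,T]$, so Eq.~\eqref{eq:cover} and monotone convergence
as $T\to\infty$ give $\J_\tau[g]\le1$.

If $A\ne\X$, let $\varphi(y)$ be the stationary flux from
$\X\setminus A$ into $y\in A$, and set $h_r=\varphi P_r^A$. By
recurrence, a stationary trajectory now in $A$ last entered $A$ a
finite time $r$ ago. Decomposing according to $r$ gives
\[
\mu_0^A=\int_0^\infty h_r\,\dd r,
\qquad\text{and hence}\qquad
\mu_t^A=\int_t^\infty h_r\,\dd r.
\]
The source $\nu(z,\dd u)=2h_{u-s}(z)\mathbf{1}_{u\ge s}\,\dd u$ has
mass $2\pi(A)$. For $t\ge s$, it generates
\[
\psi(\cdot,t)\ge\int_t^\infty2h_{u-s}P_{u-t}^A\,\dd u
=\int_t^\infty2h_{2u-s-t}\,\dd u=\mu_{t-s}^A.
\]
Eq.~\eqref{eq:block} now follows from Eq.~\eqref{eq:cover}.

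Next, fix an initial state $x$ and a number $\alpha\in[0,1)$. For
$k\in\mathbb{Z}$, define
\[
c_k=e^{k+\alpha},\qquad A_k=\{y:\pi(y)<c_k\},
\]
and let $\rho_k$ be the first exit time from $A_k$. These times
increase with $k$. They are zero when $c_k\le\pi(x)$ and infinite when
$c_k>1$. Each $t\ge0$ therefore belongs to exactly one interval
$[\rho_{k-1},\rho_k)$, and for that interval $c_k>\pi(x)$.

If $\rho_{k-1}$ is finite, the state $z=\n(\rho_{k-1})$ satisfies
$\pi(z)\ge c_k/e$. Thus $P_r^{A_k}(z,\cdot)\le(e/c_k)\mu_r^{A_k}$ for
all $r$, and the strong Markov property gives
\[
P_t(x,\cdot)\le\sum_{k:\,c_k>\pi(x)}\frac{e}{c_k}
\int_{[0,t]}\mu_{t-s}^{A_k}\ \PP_x(\rho_{k-1}\in\dd s).
\]
Write $g_x(y,t)=P_t(x,y)$. Applying $\J_\tau$ and using
Eq.~\eqref{eq:block} with Tonelli's theorem, we find
\[
\J_\tau[g_x]\le2e\sum_{k:\,c_k>\pi(x)}\frac{\pi(A_k)}{c_k}
=2e\sum_y\pi(y)\sum_{k:\,c_k>\max\{\pi(x),\pi(y)\}}\frac1{c_k}.
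\]
The left side does not depend on $\alpha$. For any $b>0$,
\[
\int_0^1\sum_{k:\,c_k>b}\frac1{c_k}\,\dd\alpha
=\int_{\ln b}^\infty e^{-v}\,\dd v=\frac1b.
\]
Averaging over $\alpha$ therefore gives
$\J_\tau[g_x]\le2e\sum_y\min\{1,\pi(y)/\pi(x)\}$. Since
$p=\sum_xp_0(x)g_x$, Eq.~\eqref{eq:size} follows.

\section{On first-passage times}
\label{app:fpt}
We prove Eq.~\eqref{eq:fpt}. Let $\tau=\inf\{t\ge0:\n(t)\notin A\}$.
Initial states outside $A$ contribute $1-p_0(A)$ to $\J_\tau[p]$. For
the others, Eq.~\eqref{eq:reversal} and the constancy of the
propensities give
\[
\sum_{x\in A}\E_x\big[e^{-\beta Q(t)};\ \tau>t,\ \n(t)=z\big]
=\PP_z(\tau>t),\qquad z\in A.
\]
An exit from $z$ to $y=z+\Delta_i\notin A$ occurs at rate
$\lambda_i(z)$ and multiplies $e^{-\beta Q}$ by
$\lambda_{-i}(y)/\lambda_i(z)$. Summing over exits and relabeling the
channels, we obtain
\[
\J_\tau[p]=1-p_0(A)+\int_0^\infty\sum_{y\notin A}\
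\sum_{i:\,y+\Delta_i\in A}
p(y,t)\,\lambda_i(y)\,\PP_{y+\Delta_i}(\tau>t)\,\dd t.
\]

Call a maximal time interval that the unstopped process spends in $A$ a
sojourn. The integrand above is the rate at which sojourns begin at
time $t$ and then last longer than $t$. If $G$ counts all such sojourns
with $t>0$, then
\begin{equation}
\J_\tau[p]=1-p_0(A)+\E[G].
\label{eq:doubling}
\end{equation}

A sojourn counted by $G$ is longer than the entire history preceding
it. Consequently, some state $z\in A$ is occupied for longer during
this sojourn than during that history.

Fix $z$, and let $\xi_1,\xi_2,\dots$ be the times spent at $z$ in the
successive sojourns that visit $z$. Apply the strong Markov property at
the first visit to $z$ in each of them. It shows that the $\xi_j$ are
independent and identically distributed. Each is a geometric sum of
exponential holding times and is therefore exponential. It follows that
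\[
\sum_{j\ge1}\PP(\xi_j>\xi_1+\dots+\xi_{j-1})=\sum_{j\ge1}2^{1-j}=2.
\]
When $\n(0)=z$, the term $j=1$ belongs to the initial sojourn, which
$G$ does not count. Summing over $z\in A$ gives $\E[G]\le2m-p_0(A)$.
Substituting this in Eq.~\eqref{eq:doubling} and using
$J(\tau)\le\J_\tau[p]$ proves Eq.~\eqref{eq:fpt}.

\end{document}
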